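\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Mo}{\mathcal{M}}
\newcommand{\Ri}{\mathcal{R}}

\begin{document}

\title[Localized smoothing without smallness]{Localized smoothing for the Navier-Stokes equations without smallness of the critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract} We remove the smallness assumption from the localized smoothing theorem of Barker and Prange. Let $\rho\in(0,\infty]$ be the least $L^3$ norm of an initial datum that leads to blow-up in the whole space. First, if the datum of a local energy solution has $L^3$ norm at most $N$ on a ball, we show that $|u|\leq C/\sqrt t$ in the half ball, outside at most $(N/\rho)^3$ parabolic boxes, for a time that depends only on $N$ and on the uniformly local energy. The number of boxes is optimal. In particular, the theorem of Barker and Prange holds exactly for $N<\rho$. Second, the difference between the solution and the mild solution of the localized datum, which was known to be H\"older continuous, has bounded time derivative and bounded second space derivatives up to the initial time. This is also optimal. We further identify the best constant in Lorentz and Morrey spaces, and prove smoothing for large data that are almost two-dimensional in every ball.

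\section{Introduction}

We study local energy solutions of the Navier-Stokes equations
\begin{equation}\label{e.nse}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla p=0,\quad\nabla\cdot u=0,\quad u(\cdot,0)=u_0,\qquad x\in\R^3,\ t>0.
\end{equation}
These solutions are due to Lemari\'e-Rieusset \cite{LR}, and their definition is recalled in Appendix \ref{app.a}. They only require that
\[
\|u_0\|_{L^2_{uloc}}:=\sup_{x\in\R^3}\|u_0\|_{L^2(B_1(x))}<\infty .
\]
Since the pressure is nonlocal, it is not obvious that better behavior of $u_0$ in one ball $B_2=B_2(0)$ makes the solution any better there. Jia and \v{S}ver\'ak \cite{JS14} proved that it does when $u_0\in L^m(B_2)$ with $m>3$. Barker and Prange \cite[Theorem 1]{BP} reached the critical exponent, as did Kang, Miura and Tsai \cite{KMT1} independently. They found a small constant $\gamma_{univ}$ such that
\begin{equation}\label{e.hyp}
\|u_0\|_{L^2_{uloc}}\leq M,\qquad\|u_0\|_{L^3(B_2)}\leq N
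\end{equation}
with $N=\gamma_{univ}$ implies that $u$ is bounded in $B_{1/3}\times(\beta,S^*(M))$ for every $\beta>0$. It is also shown in \cite{BP} that $u-a$ is H\"older continuous up to $t=0$, with some exponent $\nu\in(0,\frac12)$ in time and $2\nu$ in space. Here $a$ is the mild solution generated by a localization of $u_0$. This leaves the following question.
\begin{itemize}
\item[] \textbf{(Q)} How large can $N$ be, what remains true for larger $N$, and how regular is $u-a$?
\end{itemize}

There is one evident obstruction. Let $T_{max}(a_0)$ be the lifespan of the mild solution with datum $a_0$, and put
\[
\rho:=\inf\big\{\|a_0\|_{L^3(\R^3)}:\ \nabla\cdot a_0=0,\ T_{max}(a_0)<\infty\big\},\qquad\inf\emptyset:=\infty .
\]
By Kato's theorem \cite{Kato}, $\rho>0$. A datum that blows up can be rescaled so that it blows up as early as we wish. Our main result says that this is the only obstruction, and that each occurrence of it uses up an amount $\rho^3$ of $\int_{B_2}|u_0|^3$. For $z_0=(x_0,t_0)\in\R^3\times(0,\infty)$ and $R\geq1$, define the box
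\[
W_R(z_0):=\big\{(x,t):\ |x-x_0|^2\leq Rt_0,\ \ t_0/R\leq t\leq Rt_0\big\}.
\]

\begin{theorem}\label{theo.main}
For every $N\in(0,\infty)$ there exist $c=c(N)\in(0,1]$ and $C=C(N)\in[1,\infty)$ with the following property. Let $M\geq1$ and $S^*=cM^{-4}$, and let $u$ be a local energy solution whose datum satisfies \eqref{e.hyp}. Then there are points $z_1,\dots,z_J$, with $0\leq J\leq(N/\rho)^3$, such that
\begin{equation}\label{e.main}
|u(x,t)|\leq\frac C{\sqrt t}\qquad\mbox{a.e. in}\quad\big(B_1\times(0,S^*)\big)\setminus\bigcup_{j=1}^JW_C(z_j).
\end{equation}
In particular, if $N<\rho$, the bound holds in all of $B_1\times(0,S^*)$.

Conversely, suppose that $N\geq\rho$. Then for every $S>0$ some local energy solution satisfying \eqref{e.hyp} with $M=1$ has a singular point in $\{0\}\times(0,S)$. Moreover, the statement with $\lfloor(N/\rho)^3\rfloor-1$ boxes is false for every choice of $c$ and $C$.
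\end{theorem}

The theorem is unconditional: it holds whether or not $\rho$ is finite. Since $\rho$ is bounded below by Kato's constant, the number of boxes is always $O(N^3)$.

Our second result answers the last part of \textbf{(Q)}. Its first part involves no smallness and no reference to $\rho$.

\begin{theorem}\label{theo.diff}
{\rm(i)} Let $a$ be a mild solution on $(0,T)$ with datum $a_0\in L^3(\R^3)$ and
\begin{equation}\label{e.K}
\|a\|_{L^5(\R^3\times(0,T))}+\sup_{0<t<T}\sqrt t\,\|a(t)\|_{L^\infty}\leq K.
\end{equation}
Let $u$ be a local energy solution with $u_0=a_0$ in $B_{3/2}$, and let $M\geq1$ bound the $L^2_{uloc}$ norms of $u_0$ and $a_0$. Then in $B_1\times(0,\min(T,c(K)M^{-4}))$ we have, for all $k\geq0$,
\begin{equation}\label{e.diff}
|\nabla^k(u-a)|\leq C(K,k)M^2t^{1-\frac k2},\qquad|\partial_t(u-a)|\leq C(K)M^2.
\end{equation}

\noindent{\rm(ii)} Suppose that \eqref{e.hyp} holds with $N<\rho$. Then the standard localization $a_0$ of $u_0$, defined in \eqref{e.ext}, generates a mild solution satisfying \eqref{e.K} with $K$ and $T$ depending only on $N$. Hence \eqref{e.diff} holds in $B_1\times(0,c(N)M^{-4})$.

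\noindent{\rm(iii)} The estimate is optimal, even for smooth data that are small in $L^3(B_2)$. For no $k$ can $t^{1-k/2}$ be replaced by $o(t^{1-k/2})$ as $t\to0$. For $k=0$, the factor $M^2$ cannot be replaced by $o(M^2)$. Finally, $\nabla^2(u-a)$ has no modulus of continuity depending only on $K$ and $M$.
\end{theorem}

Thus the exponent $\nu<\frac12$ of \cite{BP} is raised to $\nu=1$, in the sense that $u-a\in W^{2,1}_\infty$ up to the initial time.

\subsection{Comparison with earlier work and what is new}

The result of \cite{BP} was extended there to small data in $L^{3,\infty}$ and in critical Besov spaces. Later work treats small data in the critical Morrey space \cite{KMT2,KMT3}, solutions with a distributional pressure \cite{Kwon}, and the half-space \cite{ABP}; see the survey \cite{BP3}. In the critical case, the smoothing statements of these papers need an unspecified small constant.

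A single function in $L^3$ is small on small balls, so these results do apply to it after rescaling. The resulting time then depends on the profile of the function. In Theorem \ref{theo.main} the time depends only on the norms, which is what applications to blow-up require. In $L^{3,\infty}$, which is covered by Theorem \ref{theo.X} below, rescaling gives no smallness at all.

The number $\rho$ was studied by Gallagher, Koch and Planchon \cite{GKP} and by Jia and \v{S}ver\'ak \cite{JS13}, after the work of Rusin and \v{S}ver\'ak \cite{RS} in $\dot H^{1/2}$. We use their theorem that the infimum is attained, and we follow \cite{RS,JS13} in combining weak limits of data with the stability of singularities. The counting in Theorem \ref{theo.main} rests on the orthogonality of scales and centers that is familiar from profile decompositions \cite{GKP}. Those papers concern data that are critical on all of $\R^3$. Here the data outside $B_2$ are supercritical, and the solution is followed past its singularities, where it may cease to be unique.

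Concerning Theorem \ref{theo.diff}, Bradshaw and Phelps \cite{BPh} obtained short-time expansions and separation rates for data that are globally in $L^{3,\infty}$ and locally subcritical. Our data are locally critical and globally only in $L^2_{uloc}$.

\subsection{Strategy of the proofs}

For Theorem \ref{theo.main} we zoom in on a point $(x,t)$ where $\sqrt t\,|u|$ is large, at the scale $\sqrt t$. A Morrey bound for large data makes the rescaled solutions compact. Bounds of this type are due to Kang, Miura and Tsai \cite{KMT2}. We include a short proof, with the weight used by Bradshaw, Kukavica and Tsai \cite{BKT}, because we need the time scale $M^{-4}$ and control of the tails.

The delicate point is that the rescaled data converge only weakly. One has to show that energy hidden at much smaller scales, where singularities may already have formed, does not reappear in the limit. In $L^3$, $L^{3,\infty}$ and Besov spaces on $\R^3$, this has been done by splitting the data \cite{JS13,BSS,AB}. We use the dissipation instead (Proposition \ref{prop.compact}). This needs only local information on the data, and it works in the Morrey space, where $|u_0|^2$ need not be equi-integrable.

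For Theorem \ref{theo.diff} we iterate the local energy inequality for $u-a$ on balls of radius comparable to $1$. The result is $\|(u-a)(t)\|_{L^2}\lesssim M^2t$ on a smaller ball, far below the critical rate $t^{1/4}$. The classical $\ep$-regularity theorem then applies directly to $u$, and no regularity theory for equations with a critical drift is needed. A weighted Duhamel estimate converts the $L^2$ rate into the same rate in $L^\infty$.

\subsection{Other critical norms and their concentration at singularities}

For $O\subset\R^3$ let
\[
\|f\|_{\Mo(O)}^2:=\sup_{x\in\R^3,\,r>0}\frac1r\int_{B_r(x)\cap O}|f|^2,\qquad\Mo:=\Mo(\R^3).
\]
We call a Banach space $X\hookrightarrow\Mo$ \emph{admissible} if its norm is invariant under translations and under $f\mapsto rf(r\,\cdot)$, and if its closed balls are closed under convergence in distributions. Examples are $\dot H^{1/2}$, $L^3$, $\Mo$, and $L^{3,\infty}$ with the norm $\sup_E|E|^{-2/3}\int_E|f|$. We write $\|f\|_{X(B)}$ for the infimum of the norms of the extensions of $f|_B$.

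Let $\rho_X\in(0,\infty]$ be the infimum of $\|v_0\|_X$ over the data of all local energy solutions that have a singular point. For $X=L^3$ this is $\rho$, by Corollary \ref{cor.unique} and Proposition \ref{prop.mild}.

\begin{theorem}\label{theo.X}
Let $u$ be a local energy solution with $\|u_0\|_{L^2_{uloc}}\leq M$, where $M\geq1$. In each of the following cases, $|u|\leq C/\sqrt t$ in $B_1\times(0,cM^{-4})$, with $c$ and $C$ depending only on $N$ and, in the first case, on $X$.
\begin{itemize}
\item[(i)] $X$ is admissible and $\|u_0\|_{X(B_2)}\leq N<\rho_X$.
\item[(ii)] $\|u_0\|_{\Mo(B_2)}\leq N$ with $N$ arbitrary, and for every ball $B_r(x)\subset B_2$ there is a unit vector $\xi$ such that
\begin{equation}\label{e.2d}
\Big|\int u_0\cdot\partial_\xi\varphi\Big|\leq\ep(N)\,r^3\|\nabla^2\varphi\|_{L^\infty}\qquad\mbox{for all }\varphi\in C_c^\infty(B_r(x);\R^3).
\end{equation}
Here $\ep(N)>0$ depends only on $N$.
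\end{itemize}
If $\rho_X<\infty$, then {\rm(i)} is false for $N=\rho_X$.
\end{theorem}

Case (ii) contains the small Morrey data of \cite{KMT2}, and also large data. An example is the thin jet $u_0=L\delta^{-1}\chi(x_1/\delta,x_2/\delta)e_3$ in $B_2$, with $0\neq\chi\in C_c^\infty(\R^2)$ and an arbitrary flow outside. Every extension of it has norm $\gtrsim L$ even in $\dot B^{-1}_{\infty,\infty}$, and its $L^3$ norm is unbounded as $\delta\to0$. The smoothing time is nevertheless independent of $\delta$.

Case (i) improves the constant in the concentration theorem \cite[Theorem 2]{BP}. The blow-up threshold takes the place of $\gamma_{univ}$, much as the mass of the ground state does for the Schr\"odinger equation \cite{MT}. This is of most interest for $X=L^{3,\infty}$ and $X=\Mo$, whose norms are not known to diverge at a singularity.

\begin{corollary}\label{cor.conc}
Let $u$ be a Leray-Hopf solution that is bounded on $\R^3\times[t_1,t_2]$ whenever $0<t_1<t_2<T^*$, and singular at $(0,T^*)$. Assume the Type I bound
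\[
\sup_{x\in\R^3}\ \sup_{0<r<r_0}\ \sup_{\max(0,T^*-r^2)<t<T^*}r^{-\frac12}\|u(t)\|_{L^2(B_r(x))}\leq M,\qquad M\geq1.
\]
If $X$ is admissible and $N<\rho_X$, then for all $t<T^*$ close to $T^*$,
\[
\|u(t)\|_{X(B_{R(t)})}>N,\qquad R(t)=C(X,N)M^2\sqrt{T^*-t}.
\]
\end{corollary}

\subsection{Closing discussion}

One would like Theorem \ref{theo.main} to hold for every $N$ with no boxes. We do not prove this. By the theorem itself, it is equivalent to $\rho=\infty$, that is, to global regularity for all data in $L^3(\R^3)$.

The constants in Theorem \ref{theo.diff}(i) are effective. Those in Theorems \ref{theo.main}, \ref{theo.diff}(ii) and \ref{theo.X} come from compactness and are not. The spaces $\dot B^{-1+3/p}_{p,\infty}$ with $p>3$ do not embed in $\Mo$, and we do not determine the best constant for them.

\subsection*{Outline of the paper}
Section \ref{sec.morrey} contains the Morrey bound and the compactness result. Section \ref{sec.compare} compares $u$ with a strong solution and proves Theorem \ref{theo.diff}(i). Section \ref{sec.proof} proves Theorem \ref{theo.main} and the rest of Theorem \ref{theo.diff}. Appendix \ref{app.a} states the known results that we use. Appendix \ref{app.b} proves Theorem \ref{theo.X} and Corollary \ref{cor.conc}.

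We write $Q_r(x,t)=B_r(x)\times(t-r^2,t)$ and
\[
e_u(x,r,t):=\sup_{0\leq s\leq t}\int_{B_r(x)}|u(s)|^2+\int_0^t\!\!\int_{B_r(x)}|\nabla u|^2.
\]
A point $(x,t)$ with $t>0$ is \emph{singular} if $u$ is unbounded in every $Q_r(x,t)$.

\section{Propagation of large Morrey bounds and compactness}\label{sec.morrey}

The aim of this section is to show that zooming in at the initial time produces a local energy solution whose datum is the weak limit of the rescaled data.

\begin{lemma}\label{lem.morrey}
For every $N$ there exist $\Lambda\geq1$ and $\lambda\in(0,1]$ with the following property. Let $u$ be a local energy solution with $\|u_0\|_{L^2_{uloc}}\leq M$, $M\geq1$, and $\|u_0\|_{\Mo(B_2)}\leq N$. Then for all $x\in B_{3/2}$ and $0<\ell\leq M^{-2}$,
\begin{equation}\label{e.morrey}
e_u(x,r,\lambda\ell^2)\leq2\Lambda\,r^3\ell^{-2}\qquad\mbox{for all }r\geq\ell.
\end{equation}
\end{lemma}

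\begin{proof}
Put $t=\lambda\ell^2$ and $e(r)=e_u(x,r,t)$. We take $\lambda\leq c_0$, so that \eqref{e.apriori} applies. We prove the stronger bound
\begin{equation}\label{e.claim}
e(r)\leq\Lambda r^2(1+r)/\ell\qquad(r\geq\ell)
\end{equation}
by descending through the scales. For $r>\frac14$, \eqref{e.apriori} and a covering give $e(r)\leq CM^2r^3\leq Cr^3/\ell$, which is enough if $\Lambda$ is large.

Now let $\ell\leq r\leq\frac14$, and suppose that \eqref{e.claim} holds for all radii at least $2r$. Decompose the pressure by \eqref{e.pressure} in $B_{4r}(x)$. In $B_{2r}(x)$, its far part is bounded by
\[
Cr\sum_{j\geq3}(2^jr)^{-4}e(2^jr)\leq\frac{C\Lambda}{r\ell}.
\]
Use the local energy inequality with a cut-off that equals $1$ on $B_r(x)$ and is supported in $B_{2r}(x)\subset B_2$. With \eqref{e.interp} and the Calder\'on-Zygmund inequality, it gives
\begin{align*}
e(r)&\leq CN^2r+C\frac t{r^2}e(4r)+C\frac{t^{\frac14}}re(4r)^{\frac32}+C\frac tr\,\frac\Lambda{r\ell}\,r^{\frac32}e(4r)^{\frac12}\\
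&\leq C\big(N^2+\lambda^{\frac14}\Lambda^{\frac32}\big)\frac{r^2}\ell .
\end{align*}
So \eqref{e.claim} holds at the radius $r$ if $\Lambda$ is a large multiple of $1+N^2$ and $\lambda$ is a small multiple of $\Lambda^{-2}$.
\end{proof}

\begin{proposition}\label{prop.compact}
Fix $\Lambda,\lambda>0$. Let $v^n$ be local energy solutions such that, for each $x\in\R^3$ and $\ell>0$, \eqref{e.morrey} holds for $v^n$ when $n$ is large. Then, along a subsequence, $v^n_0\rightharpoonup v_0$ in $L^2_{loc}$ and $v^n\to v$ in $L^3_{loc}(\R^3\times[0,\infty))$, where $v$ is a local energy solution with datum $v_0\in\Mo$. If $v$ has no singular point, then $\limsup_n\|v^n\|_{L^\infty(Q_{1/2}(0,1))}<\infty$.
\end{proposition}

\begin{proof}
\textbf{\underline{Step 1:} Passing to the limit.} By \eqref{e.morrey}, the local energies are bounded on compact subsets of $\R^3\times[0,\infty)$. Also, for each $T$ and all large $n$,
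\begin{equation}\label{e.tail}
\sup_{s\leq T}\int_{|y|>R}\frac{|v^n(y,s)|^2}{|y|^4}\,dy\leq\frac{C(T)}R\qquad(R\geq1).
\end{equation}
Normalize the pressures to have mean zero on $B_1$. By \eqref{e.pressure}, they are bounded in $L^{3/2}_{loc}(\R^3\times[0,\infty))$. The equation then bounds $\partial_tv^n$ locally in $L^{3/2}_tW^{-1,3/2}_x$.

By the Aubin-Lions and Arzel\`a-Ascoli theorems and the $L^{10/3}$ bound, a subsequence converges to some $v$ in $L^3_{loc}$, and weakly in $L^2_{loc}(\R^3)$ locally uniformly in $t\geq0$. By \eqref{e.tail}, formula \eqref{e.pressure} passes to the limit and the pressures converge in $L^{3/2}_{loc}$. Thus $v$ satisfies the equations, the local energy inequality for positive times, and \eqref{e.morrey} for all $x$ and $\ell$. In particular $v_0:=v(0)\in\Mo$. The only property still missing is that $v(t)\to v_0$ strongly in $L^2_{loc}$.

\smallskip\noindent\textbf{\underline{Step 2:} The datum is attained strongly.} Let $\ell\leq1$ and $t\leq\lambda\ell^2$. Apply $e^{\ell^2\Delta}$ to the Duhamel formula \eqref{e.duhamel} for $v^n$, and let $n\to\infty$ using \eqref{e.tail}. This gives
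\[
\big|e^{\ell^2\Delta}v(t)-e^{(\ell^2+t)\Delta}v_0\big|\leq C\int_0^tH(s)\,ds,\qquad H(s):=(\ell+|\cdot|)^{-4}*|v(s)|^2.
\]
By \eqref{e.morrey}, the integral of $|v(s)|^2$ is at most $2\Lambda\ell$ over any ball of radius $\ell$, and at most $2\Lambda$ over any unit ball. Hence $\|H(s)\|_{L^\infty}\leq C\Lambda\ell^{-3}$ and $\|H(s)\|_{L^1_{uloc}}\leq C\Lambda\ell^{-1}$. It follows that $\|H(s)\|_{L^2_{uloc}}\leq C\Lambda\ell^{-2}$.

Next put $D(t)^2=\int|\nabla v(y,t)|^2e^{-|y|}dy$, so that $D\in L^2(0,1)$. We have $\|v(\cdot+h,t)-v(\cdot,t)\|_{L^2(B_R)}\leq|h|e^{(R+|h|)/2}D(t)$. Integration against the heat kernel gives $\|v(t)-e^{\ell^2\Delta}v(t)\|_{L^2(B_R)}\leq C(R)\ell D(t)$. Altogether,
\begin{equation}\label{e.attain}
\|v(t)-v_0\|_{L^2(B_R)}\leq C(R)\Big(\ell D(t)+\frac{\Lambda t}{\ell^2}\Big)+\|e^{(\ell^2+t)\Delta}v_0-v_0\|_{L^2(B_R)}.
\end{equation}

Since $1/t$ is not integrable at $0$, there are times $t_k\to0$ with $t_kD(t_k)^2\to0$. We can take them in the set of full measure of times from which the local energy inequality may be started. Choose $\ell_k\to0$ with $t_k/\ell_k^2\to0$ and $\ell_kD(t_k)\to0$. By \eqref{e.attain}, $v(t_k)\to v_0$ in $L^2_{loc}$.

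Now start the local energy inequality at $t_k$ and let $k\to\infty$. We obtain $\limsup_{t\to0}\int|v(t)|^2\phi\leq\int|v_0|^2\phi$ for every $0\leq\phi\in C_c^\infty(\R^3)$. With weak continuity, this proves strong convergence.

\smallskip\noindent\textbf{\underline{Step 3:} Uniform bounds.} Let $\Phi$ be the quantity in Lemma \ref{lem.ckn}. If $v$ has no singular point, it is locally bounded for $t>0$. So $\Phi(v;z,r)\leq Cr^3$ for small $r$, uniformly for $z$ near $\overline{Q_{1/2}(0,1)}$. Fix $r$ with $Cr^3<\ep_0$, and cover this compact set by finitely many cylinders $Q_{r/2}(z_i)$. By Step 1 and \eqref{e.tail}, $\Phi(v^n;z_i,r)\to\Phi(v;z_i,r)$. Lemma \ref{lem.ckn} gives the bound.
\end{proof}

We use these two results in the following form. Put
\[
m_u(x,t):=\sqrt t\,\|u\|_{L^\infty(Q_{\sqrt t/2}(x,t))}\in[0,\infty].
\]
If $m_u\leq C$ on an open set, then $\sqrt t\,|u|\leq C$ a.e. on that set.

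\begin{corollary}\label{cor.zoom}
Let $u^n$ be local energy solutions with $\|u_0^n\|_{L^2_{uloc}}\leq M_n$, $M_n\geq1$, and $\sup_n\|u_0^n\|_{\Mo(B_2)}<\infty$. Let $x_n\in B_1$ and $r_n>0$ with $r_nM_n^2\to0$. Then Proposition \ref{prop.compact} applies to
\[
v^n(y,s):=r_nu^n(x_n+r_ny,r_n^2s).
\]
If $m_{u^n}(x_n,r_n^2)\to\infty$, the limit $v$ has a singular point.
\end{corollary}

\begin{proof}
The bound \eqref{e.morrey} is invariant under this rescaling. Given $y$ and $\ell$, Lemma \ref{lem.morrey} applies for large $n$ with center $x_n+r_ny$ and length $r_n\ell$. Finally, $m_{u^n}(x_n,r_n^2)=\|v^n\|_{L^\infty(Q_{1/2}(0,1))}$.
\end{proof}

\section{Comparison with a strong solution near the initial time}\label{sec.compare}

In this section $c_K\leq1$ and $C_K$ denote positive constants that depend only on $K$.

\subsection{The local energy of the difference}

\begin{proposition}\label{prop.energy}
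Let $u$ and $a$ be local energy solutions on $(0,T)$. Assume that their data agree in $B_{3/2}$ and have $L^2_{uloc}$ norms at most $M$, where $M\geq1$. Assume that $a$ is smooth for $t>0$, and that
\begin{equation}\label{e.serrin}
\|a\|_{L^5(\R^3\times(0,T))}\leq K\qquad\mbox{or}\qquad\|a\|_{L^2(0,T;L^\infty(\R^3))}\leq K.
\end{equation}
Then $e_{u-a}(0,\frac43,t)\leq C_KM^4t^2$ for $0<t<\min(T,c_KM^{-4})$.
\end{proposition}

\begin{proof}
Fix $t$. Let $w=u-a$, let $q$ be the difference of the pressures, and put $Y(r)=e_w(0,r,t)$. By \eqref{e.apriori}, $Y(\frac32)\leq CM^2$, and $F:=u\otimes u-a\otimes a$ satisfies $\|F(s)\|_{L^1_{uloc}}\leq CM^2$ for $s\leq t$.

\smallskip\noindent\textbf{\underline{Step 1:} An inequality between two radii.} Let $\frac43\leq r<R\leq\frac32$ and $d=R-r$. Let $\phi$ be a standard cut-off that equals $1$ on $B_r$ and is supported in $B_{R-d/2}$. Since $a$ is smooth for positive times, we can combine its equation with the equation and the local energy inequality of $u$. Since $w(s)\to0$ in $L^2(B_{3/2})$ as $s\to0$, we get, for $\tau\leq t$,
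\begin{align*}
\int|w(\tau)|^2\phi^2+2\int_0^\tau\!\!\int|\nabla w|^2\phi^2\leq{}&\int_0^\tau\!\!\int\Big(|w|^2\Delta\phi^2+2\phi^2a\cdot(w\cdot\nabla w)\Big)\\
&+\int_0^\tau\!\!\int\big(|w|^2(w+a)+2(a\cdot w)w+2qw\big)\cdot\nabla\phi^2 .
\end{align*}
Let $\beta=\|a\|_{L^5_x}^5$ or $\beta=\|a\|_{L^\infty_x}^2$, according to the case in \eqref{e.serrin}. The H\"older, Gagliardo-Nirenberg and Young inequalities give
\[
2\int\phi^2|a||w||\nabla w|\leq\|\phi\nabla w\|_{L^2}^2+C\big\||w|\nabla\phi\big\|_{L^2}^2+C\beta\|\phi w\|_{L^2}^2.
\]
On $B_R\times(0,t)$, by \eqref{e.interp},
\[
\|w\|_{L^2}^2\leq tY(R),\qquad\|w\|_{L^3}^3\leq Ct^{\frac14}Y(R)^{\frac32},\qquad\big\||a||w|\big\|_{L^2}\leq CKY(R)^{\frac12}.
\]
By \eqref{e.pressure} in $B_R$, we have $q=q_1+q_2+h$ up to a function of time, where
\[
\|q_1\|_{L^{3/2}}\leq C\|w\|_{L^3}^2,\qquad\|q_2\|_{L^2}\leq C\big\||a||w|\big\|_{L^2},\qquad|h|\leq Cd^{-3}M^2\ \mbox{ in }B_{R-d/2}.
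\]
Gronwall's inequality therefore yields
\[
Y(r)\leq C_Kd^{-4}\big(t^{\frac12}Y(R)+t^{\frac14}Y(R)^{\frac32}+M^2t\,Y(R)^{\frac12}\big).
\]
The last term contributes at most $\frac12Y(R)+C_Kd^{-8}M^4t^2$. Use this for all pairs of radii between $r$ and $R$, bounding the first two terms by their values at $R$. Lemma \ref{lem.iter}(a) then removes the term with coefficient $\frac12$:
\begin{equation}\label{e.two}
Y(r)\leq\frac{C_K}{(R-r)^8}\big(M^4t^2+t^{\frac12}Y(R)+t^{\frac14}Y(R)^{\frac32}\big).
\end{equation}

\smallskip\noindent\textbf{\underline{Step 2:} A nonlinear iteration.} We claim that $Y(\frac75)\leq t^{1/2}$. Suppose not. Put $r_k=\frac75+\frac1{10}2^{-k}$ and $Z_k=t^{1/2}Y(r_k)$. Then $Z_k>t$ for all $k$. Since $M^4t\leq1$, \eqref{e.two} gives
\[
Z_{k+1}\leq C_K2^{8k}\big(t^{\frac32}+t^{\frac12}Z_k+Z_k^{\frac32}\big)\leq3C_K2^{8k}Z_k^{\frac32}.
\]
Moreover $Z_0\leq CM^2t^{1/2}\leq Cc_K^{1/2}$. If $c_K$ is small, Lemma \ref{lem.iter}(b) gives $Z_k\to0$, a contradiction.

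\smallskip\noindent\textbf{\underline{Step 3:} A linear iteration.} For $R\leq\frac75$, Step 2 turns \eqref{e.two} into
\[
Y(r)\leq C_K(R-r)^{-8}\big(M^4t^2+t^{\frac12}Y(R)\big).
\]
Three applications between the radii $\frac75$ and $\frac43$ give $Y(\frac43)\leq C_K(M^4t^2+t^{3/2}Y(\frac75))\leq C_KM^4t^2$.
\end{proof}

\begin{corollary}\label{cor.unique}
Let $v$ and $a$ be local energy solutions on $(0,T)$ with the same datum $v_0\in\Mo$. If $a$ is smooth for $t>0$ and satisfies \eqref{e.serrin} for some $K$, then $v=a$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{prop.energy} to $Rv(Rx,R^2t)$ and $Ra(Rx,R^2t)$, with $M=1+\|v_0\|_{\Mo}$. For fixed $t<T$ and large $R$ it gives $\int_{B_R}|(v-a)(t)|^2\leq C_KM^4t^2R^{-3}$. Let $R\to\infty$.
\end{proof}

\subsection{Pointwise bounds}

We need a Gronwall lemma that allows a critical coefficient. Put $If(t)=\int_0^t(t-s)^{-1/2}f(s)\,ds$.

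\begin{lemma}\label{lem.gronwall}
For $\sigma\in(2,\infty)$ there is $\ep_\sigma>0$ with the following property. Let $f,h\in L^\sigma(0,T)$ and $g\in L^2(0,T)$ be nonnegative, and suppose that $f\leq h+I\big((\ep_\sigma s^{-1/2}+g)f\big)$. If $\|g\|_{L^2}\leq G$, then $\|f\|_{L^\sigma(0,T)}\leq C(\sigma,G)\|h\|_{L^\sigma(0,T)}$.
\end{lemma}

\begin{proof}
We have $I(s^{-1/2}f)(t)=\int_0^1(1-\tau)^{-1/2}\tau^{-1/2}f(t\tau)\,d\tau$. By Minkowski's inequality this operator is bounded on $L^\sigma$, because $\frac12+\frac1\sigma<1$. Choose $\ep_\sigma$ so that $\ep_\sigma$ times its norm is $\frac14$.

The Hardy-Littlewood-Sobolev inequality gives $\|I(gf)\|_{L^\sigma}\leq C_\sigma\|g\|_{L^2}\|f\|_{L^\sigma}$. Divide $(0,T)$ into at most $1+16C_\sigma^2G^2$ intervals $(t_{j-1},t_j)$ on which $C_\sigma\|g\|_{L^2}\leq\frac14$. Then
\[
\|f\|_{L^\sigma(0,t_j)}\leq2\|h\|_{L^\sigma(0,T)}+2C_\sigma G\|f\|_{L^\sigma(0,t_{j-1})},
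\]
and the lemma follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo.diff}(i)]
Keep the notation $w$ and $F$. All times are less than $S=\min(T,c_KM^{-4})$, and we take $c_K\leq24^{-2}$. By Proposition \ref{prop.mild}, $|\nabla^ka|\leq C(K,k)t^{-(k+1)/2}$.

\smallskip\noindent\textbf{\underline{Step 1:} Regularity of $u$.} Let $x\in B_{5/4}$ and $r=\theta\sqrt t$ with $\theta\leq\frac12$. Since $M^4t\leq1$, Proposition \ref{prop.energy} gives $e_w(0,\frac43,t)\leq C_Kt$. Write $u=a+w$. Use \eqref{e.K} for $a$, this bound for $w$ in $B_{4/3}$, and \eqref{e.apriori} for $w$ outside $B_{4/3}$. We find
\[
\Phi(u;(x,t),r)\leq CK^3\theta^3+C_K\theta^{-2}t^{\frac34}+C_K\big(\theta^{-1}t^{\frac12}+M^2t^{\frac32}\big)^{\frac32}.
\]
This is at most $\ep_0$ if we choose first $\theta$ and then $c_K$ small. Lemma \ref{lem.ckn} gives $|\nabla^ku(t)|\leq C(K,k)t^{-(k+1)/2}$ in $B_{r/2}(x)$. Applying \eqref{e.GN} to $w(t)$ in this ball, we get
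\begin{equation}\label{e.first}
|w(x,t)|\leq C_Kt^{-\frac25}\qquad\mbox{in }B_{5/4}\times(0,S).
\end{equation}

\smallskip\noindent\textbf{\underline{Step 2:} The case $k=0$.} By \eqref{e.duhamel},
\begin{equation}\label{e.dw}
w(t)=e^{t\Delta}(u_0-a_0)-\int_0^tO_{t-s}*F(s)\,ds.
\end{equation}
Since $u_0-a_0$ vanishes in $B_{3/2}$, the first term and each of its space derivatives are $O(Mt)$ in $B_{5/4}$. Put
\[
\delta(x)=\tfrac54-|x|,\qquad f(t)=\sup_{x\in B_{5/4}}\delta(x)^4|w(x,t)|.
\]
In the convolution at $x$, the region $|y-x|>\delta(x)/2$ contributes at most $CM^2t\,\delta(x)^{-4}$. In the remaining region we have $\delta(y)\geq\delta(x)/2$ and $|F|\leq(2|a|+|w|)|w|$. Since $\|O_\tau\|_{L^1}\leq C\tau^{-1/2}$, \eqref{e.first} gives
\begin{equation}\label{e.f}
f(t)\leq CM^2t+I\big((C\|a(s)\|_{L^\infty}+C_Ks^{-\frac25})f\big)(t).
\end{equation}

For $\ep>0$ let $\mathcal T=\{s<T:\sqrt s\,\|a(s)\|_{L^\infty}>\ep\}$. If $s\in\mathcal T$, the gradient bound shows that $|a(s)|>\ep/(2\sqrt s)$ on a ball of radius $\ep\sqrt s/C_K$. Then $\|a(s)\|_{L^5}^5\geq\ep^8/(C_Ks)$. Hence $\int_{\mathcal T}ds/s\leq C_K\ep^{-8}$, and
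\[
\|a(s)\|_{L^\infty}\leq\ep s^{-\frac12}+Ks^{-\frac12}\mathbf 1_{\mathcal T}(s),
\]
where the last term has $L^2$ norm at most $C_K\ep^{-4}$.

Take $\sigma=\frac94$ and a small universal $\ep$. By \eqref{e.first}, $f\in L^\sigma(0,S)$. Lemma \ref{lem.gronwall} on $(0,t)$ gives $\|f\|_{L^\sigma(0,t)}\leq C_KM^2t^{1+1/\sigma}$. Insert this in \eqref{e.f}, bound the coefficient by $C_Ks^{-1/2}$, and use H\"older's inequality with $\sigma'<2$. The result is $f(t)\leq C_KM^2t$. In particular,
\begin{equation}\label{e.k0}
|w|\leq C_KM^2t\qquad\mbox{in }B_{9/8}\times(0,S).
\end{equation}

\smallskip\noindent\textbf{\underline{Step 3:} Derivatives.} Fix $(x_0,t_0)\in B_1\times(0,S)$ and put $\ell=\sqrt{t_0}$. In the variables $x=x_0+\ell y$, $t=t_0s$, let
\[
\tilde w=\frac w{M^2t_0},\qquad\tilde u=\ell u,\qquad\tilde a=\ell a,\qquad\tilde F=\tilde w\otimes\tilde u+\tilde a\otimes\tilde w .
\]
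Then \eqref{e.dw} holds for $\tilde w$ and $\tilde F$. In $Q_{1/2}(0,1)$, its first term, $\tilde u$ and $\tilde a$ have bounded space derivatives of every order. By \eqref{e.k0}, $|\tilde w|+|\tilde F|\leq C_K$ for $|y|\leq1/(8\ell)$ and $s\leq1$. With $\|F\|_{L^1_{uloc}}\leq CM^2$, this gives
\begin{equation}\label{e.Ftail}
\sup_{s\leq1}\int(1+|y|)^{-4}|\tilde F(y,s)|\,dy\leq C_K.
\end{equation}

Let $Q^j=Q_{r_j}(0,1)$ with $r_j=\frac14(1+2^{-j})$. We show by induction that $\tilde w$ is bounded in $L^\infty_sC_y^{j/2}(Q^j)$ by a constant $C(K,j)$. Suppose this holds for $j$. Let $\chi$ be a cut-off for $Q^j$ that equals $1$ on a cylinder strictly between $Q^{j+1}$ and $Q^j$. By \eqref{e.oseen} and \eqref{e.Ftail}, the contribution of $(1-\chi)\tilde F$ to \eqref{e.dw} has bounded space derivatives of every order in $Q^{j+1}$. For $\chi\tilde F$ we use
\[
\|O_\tau*(\chi\tilde F)\|_{C^{(j+1)/2}}\leq C_j\tau^{-\frac34}\|\chi\tilde F\|_{C^{j/2}}\qquad(\tau\leq1),
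\]
which follows from \eqref{e.oseen} and $\int\nabla O_\tau=0$. Since $\tau^{-3/4}$ is integrable, the induction is complete.

Finally, $\partial_s\tilde w=\Delta\tilde w-\nabla\cdot\tilde F-\nabla\tilde q$. The pressure gradient is bounded in $Q_{1/8}(0,1)$ by \eqref{e.pressure}, the bounds on the derivatives of $\tilde F$, and \eqref{e.Ftail}. Returning to the original variables gives \eqref{e.diff}.
\end{proof}

\section{Proofs of the main theorems}\label{sec.proof}

\subsection{Proof of Theorem \ref{theo.main}}

Let $J=\lfloor(N/\rho)^3\rfloor$. By H\"older's inequality, \eqref{e.hyp} implies $\|u_0\|_{\Mo(B_2)}\leq CN$.

\smallskip\noindent\textbf{\underline{Step 1:} Choice of points.} It is enough to find $n$ such that, for every $M\geq1$ and every solution satisfying \eqref{e.hyp}, the set
\[
\big\{z\in B_1\times(0,n^{-1}M^{-4}):\ m_u(z)>n\big\}
\]
is covered by at most $J$ boxes $W_n(z_j)$. We can then take $c=1/n$ and $C=n$.

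Suppose that for each $n$ this fails for some $u^n$ and $M_n$. Choosing one point after another, we find $J+1$ points $z_j^n=(x_j^n,(r_j^n)^2)$, $0\leq j\leq J$, in the corresponding set, such that
\begin{equation}\label{e.sep}
z_j^n\notin W_n(z_i^n)\qquad\mbox{for }i<j.
\end{equation}

\smallskip\noindent\textbf{\underline{Step 2:} Each point carries a datum that blows up.} We have $r_j^nM_n^2\leq n^{-1/2}$. By Corollary \ref{cor.zoom}, along a subsequence,
\[
f_j^n:=r_j^nu_0^n(x_j^n+r_j^n\,\cdot)\rightharpoonup\varphi_j,
\]
where $\varphi_j$ is the datum of a local energy solution $v_j$ with a singular point. By \eqref{e.hyp}, the convergence is weak in $L^3_{loc}$ and $\varphi_j\in L^3(\R^3)$. If the mild solution with datum $\varphi_j$ were global, it would equal $v_j$ by Corollary \ref{cor.unique}, and $v_j$ would be smooth. Therefore $\|\varphi_j\|_{L^3}\geq\rho$. If $\rho=\infty$, this is already a contradiction.

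\smallskip\noindent\textbf{\underline{Step 3:} The masses add up.} We may assume that every ratio $r_i^n/r_j^n$ converges in $[0,\infty]$. If $i\neq j$ and the limit is positive and finite, \eqref{e.sep} forces $|x_i^n-x_j^n|/r_j^n\to\infty$. Fix $R$ and put
\[
E_j^n=B_{Rr_j^n}(x_j^n)\setminus\bigcup_{i:\ r_i^n/r_j^n\to0}B_{Rr_i^n}(x_i^n).
\]
For large $n$, these sets are pairwise disjoint and contained in $B_2$. The rescaled set $(E_j^n-x_j^n)/r_j^n$ is $B_R$ minus a set whose measure tends to zero. So the restriction of $f_j^n$ to it converges weakly in $L^3$ to $\varphi_j\mathbf 1_{B_R}$. By lower semicontinuity,
\[
\sum_{j=0}^J\int_{B_R}|\varphi_j|^3\leq\liminf_{n\to\infty}\sum_{j=0}^J\int_{E_j^n}|u_0^n|^3\leq N^3.
\]
Letting $R\to\infty$ gives $(J+1)\rho^3\leq N^3$, which contradicts the definition of $J$. This proves \eqref{e.main}.

\smallskip\noindent\textbf{\underline{Step 4:} Optimality.} Let $N\geq\rho$, so that $J\geq1$. By Proposition \ref{prop.mild}, after a translation and a rescaling, there is a datum $\varphi$ with $\|\varphi\|_{L^3}=\rho$ whose mild solution $A$ has lifespan $1$ and is singular at $(0,1)$. Approximating $\varphi$ in $L^3$ by test functions shows that $\|n\varphi(n\,\cdot)\|_{L^2_{uloc}}\to0$. By Corollary \ref{cor.unique}, every local energy solution with datum $n\varphi(n\,\cdot)$ is singular at $(0,n^{-2})$. This proves the first converse statement.

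For the second, fix distinct points $x_1,\dots,x_J\in B_1$. The $L^3$ norm of $\sum_jn\varphi(n(\cdot-x_j))$ tends to $J^{1/3}\rho\leq N$. So there are $\theta_n\to1$ such that
\[
u_0^n=\theta_n\sum_{j=1}^Jn\varphi(n(\cdot-x_j))
\]
satisfies \eqref{e.hyp} with $M=1$ for large $n$. Let $u^n$ be local energy solutions with these data. Apply Corollary \ref{cor.zoom} at $x_j$ with $r_n=1/n$. The limiting datum is $\varphi$, so the limiting solution equals $A$ before time $1$.

Given $C$, choose a cylinder $Q$ with compact closure in $\R^3\times(0,1)$ on which $\sqrt s\,|A|>2C$. For large $n$ in a subsequence, each of the $J$ sets
\[
\{(x_j+y/n,\,s/n^2):\ (y,s)\in Q\}\subset B_1\times(0,c)
\]
contains a subset of positive measure where $\sqrt t\,|u^n|>C$. A box $W_C(z)$ that meets one of these sets has spatial diameter $O(1/n)$, so it meets no other. Hence $J$ boxes are needed. \qed

\subsection{Proof of Theorem \ref{theo.diff}(ii)}

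Fix $\chi\in C_c^\infty(B_2)$ with $0\leq\chi\leq1$ and $\chi=1$ on $B_{3/2}$. As in \cite{BP}, let $\mathcal B$ be the Bogovskii operator of the shell $B_2\setminus\overline{B_{3/2}}$. It is a right inverse of the divergence, bounded from the functions of mean zero in $L^2$ to $H^1_0$. Put
\begin{equation}\label{e.ext}
a_0=\chi u_0-\mathcal B(u_0\cdot\nabla\chi).
\end{equation}
Then $a_0$ is divergence-free, $a_0=u_0$ in $B_{3/2}$, $\|a_0\|_{L^2}\leq CM$ and $\|a_0\|_{L^3}\leq CN$. Let $a$ be its mild solution.

\smallskip\noindent\textbf{\underline{Step 1:} The $L^\infty$ bound.} The last term in \eqref{e.ext} has $L^6$ norm at most $CN$. Hence there is $r=r(N)$ such that, for all $x$,
\[
\|a_0\|_{L^3(B_{2r}(x))}\leq N+CNr^{\frac12}=:N'<\rho.
\]
Take a local energy solution with datum $a_0$. It coincides with $a$ before $T_{max}(a_0)$. Rescale $B_{2r}(x)$ to $B_2$ and apply Theorem \ref{theo.main} with $N'$ and with $1+CN$ in place of $M$. Since $x$ is arbitrary, we get $T=T(N)$ such that $\sqrt t\,\|a(t)\|_{L^\infty}\leq C(N)$ for $t<\min(T,T_{max})$. By Proposition \ref{prop.mild}, $T_{max}>T$.

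\smallskip\noindent\textbf{\underline{Step 2:} Smallness at most scales.} For $\delta\in(0,1)$ let
\[
\mathcal T=\Big\{t>0:\ \int_{\{\delta<\sqrt t|a_0|<1/\delta\}}|a_0|^3>\delta\Big\}.
\]
By the Chebyshev inequality and Fubini's theorem, $\int_{\mathcal T}dt/t\leq4\delta^{-1}\log(1/\delta)\|a_0\|_{L^3}^3$.

Let $t\in(0,T)\setminus\mathcal T$ and $\ell=\sqrt{t/c_0}$. Splitting $a_0$ at the levels $\delta/\sqrt t$ and $1/(\delta\sqrt t)$ gives
\[
\sup_x\frac1\ell\int_{B_\ell(x)}|a_0|^2\leq C\big(\delta^2+\delta^{\frac23}+\delta N^3\big)=:\eta^2.
\]
If $\eta$ is small, \eqref{e.apriori} at the scale $\ell$ gives $e_a(x,\ell,t)\leq C\eta^2\ell$ for all $x$, and thus $\Phi(a;(x,t),\sqrt t/2)\leq C\eta^3$. Lemma \ref{lem.ckn} and \eqref{e.GN} then give $\sqrt t\,\|a(t)\|_{L^\infty}\leq C\eta^{2/5}$. So for any $\ep>0$ we can choose $\delta=\delta(N,\ep)$ such that
\[
\|a(t)\|_{L^\infty}\leq\ep t^{-\frac12}+g(t)\ \mbox{ on }(0,T),\qquad\|g\|_{L^2}\leq C(N,\ep),
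\]
where $g=C(N)t^{-1/2}\mathbf 1_{\mathcal T}$.

\smallskip\noindent\textbf{\underline{Step 3:} The $L^5$ bound.} By \eqref{e.duhamel},
\[
\|a(t)\|_{L^5}\leq\|e^{t\Delta}a_0\|_{L^5}+CI\big(\|a\|_{L^\infty}\|a\|_{L^5}\big)(t).
\]
Lemma \ref{lem.gronwall} with $\sigma=5$ gives $\|a\|_{L^5(\R^3\times(0,T))}\leq C(N)$. Thus \eqref{e.K} holds, and part (i) applies with $CM$ in place of $M$. \qed

\subsection{Proof of Theorem \ref{theo.diff}(iii)}

The idea is to let a distant eddy accelerate a very small one through the pressure.

Let $g=(\partial_2\psi,-\partial_1\psi,0)$ with $0\neq\psi\in C_c^\infty(\R^3)$, and let $p_g=\Ri_i\Ri_j(g_ig_j)$. At infinity, $p_g(x)=k_{ij}(x)\int g_ig_j+O(|x|^{-4})$, with $k_{ij}$ as in \eqref{e.pressure}. The matrix $\int g\otimes g$ is not a multiple of the identity, so $p_g$ is not constant outside any ball. After a translation and a normalization, $g=0$ in $B_2$, $\|g\|_{L^2}=\frac12$ and $\nabla p_g(0)\neq0$.

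Let $A$ be the global solution with a small, nonzero, divergence-free datum in $C_c^\infty(B_1)$. It is bounded, has finite energy and tends to zero at spatial infinity. Put $a^n(x,t)=nA(nx,n^2t)$. Let $u^n$ be a suitable Leray-Hopf solution with datum $a^n(0)+Mg$. For large $n$, part (i) applies to $u^n$ and $a^n$, with $T=\infty$ and $K$ independent of $n$ and $M$. Put
\[
U^n(y,s)=n^2(u^n-a^n)(y/n,s/n^2),\qquad|y|<n,\quad0<s\leq1.
\]
By \eqref{e.diff}, a subsequence converges locally uniformly in $\R^3\times(0,1]$, with all space derivatives, to a bounded function $U$.

We have $\|a^n(0)\|_{L^2}\to0$. Compare $u^n$ with the local smooth solution with datum $Mg$ by the usual weak-strong energy estimate. This shows that
\[
u^n\otimes u^n-a^n\otimes a^n\to M^2g\otimes g\quad\mbox{in }L^1(\R^3),\mbox{ uniformly for }t\leq n^{-2}.
\]
Now rescale \eqref{e.dw}, and split the convolution into the parts inside and outside $B_1$. Inside, we pass to the limit by dominated convergence. Outside, the kernel converges uniformly to the kernel of $\mathbb P\nabla\cdot$. The heat term is exponentially small. We obtain
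\begin{equation}\label{e.U}
U(s)=sV-\int_0^sO_{s-\tau}*(A\otimes U+U\otimes A)\,d\tau,\qquad V=-M^2\nabla p_g(0).
\end{equation}
The integral tends to zero as $|y|\to\infty$. Hence $\sup_y|U(y,1)|\geq M^2|\nabla p_g(0)|$, which proves both claims for $k=0$.

Suppose that $\nabla^kU\equiv0$ for some $k\geq1$. Then $U(\cdot,s)$ is a bounded polynomial, so $U=sV$. By \eqref{e.U}, $V\cdot\nabla A=0$, which is impossible for a nonzero field of finite energy. So for each $k$ there is a point $(y,s)$ with $\nabla^kU(y,s)\neq0$. At the points $(y/n,s/n^2)$, the quantity $t^{k/2-1}|\nabla^k(u^n-a^n)|$ then has a positive limit.

Finally, the case $k=3$ shows that $\nabla^2U(\cdot,s)$ is not constant for some $s$. Since $\nabla^2(u^n-a^n)(y/n,s/n^2)=\nabla^2U^n(y,s)$, the functions $\nabla^2(u^n-a^n)$ are not equicontinuous. \qed

\appendix

\section{Background results}\label{app.a}

\begin{definition}
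Let $u_0\in L^2_{uloc}$ be divergence-free and let $0<T\leq\infty$. A pair $(u,p)$ is a \emph{local energy solution} on $(0,T)$ if the following hold. When $T$ is not mentioned, it is $\infty$.
\begin{itemize}
\item[(i)] $\sup_xe_u(x,1,t)<\infty$ for $t<T$, and $p\in L^{3/2}_{loc}(\R^3\times(0,T))$.
\item[(ii)] The equations hold in distributions, and for all $0\leq\phi\in C_c^\infty(\R^3\times(0,T))$,
\[
2\iint|\nabla u|^2\phi\leq\iint\Big(|u|^2(\partial_t\phi+\Delta\phi)+(|u|^2+2p)u\cdot\nabla\phi\Big).
\]
\item[(iii)] $u$ is weakly continuous in time with values in $L^2_{loc}$, and $u(t)\to u_0$ in $L^2_{loc}$ as $t\to0$.
\item[(iv)] In every ball $B=B_r(x_0)$ we have, up to a function of time,
\begin{equation}\label{e.pressure}
p(x)=\Ri_i\Ri_j(u_iu_j\mathbf 1_B)(x)+\int_{\R^3\setminus B}\big(k_{ij}(x-y)-k_{ij}(x_0-y)\big)u_iu_j(y)\,dy.
\end{equation}
Here $\Ri_i$ are the Riesz transforms and $k_{ij}=\partial_i\partial_j(4\pi|x|)^{-1}$.
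\end{itemize}
\end{definition}

Formula \eqref{e.pressure} is the representation used in \cite[Appendix A]{BP}. It is automatic for solutions that decay at spatial infinity \cite{JS13}. As in \cite{KMT2}, we make it part of the definition and assume no decay.

By \cite{LR,BT}, local energy solutions satisfy
\begin{equation}\label{e.duhamel}
u(t)=e^{t\Delta}u_0-\int_0^tO_{t-s}*(u\otimes u)(s)\,ds,
\end{equation}
where the kernel $O_t$ of $e^{t\Delta}\mathbb P\nabla\cdot$ obeys
\begin{equation}\label{e.oseen}
|\nabla^kO_t(x)|\leq C_k(\sqrt t+|x|)^{-4-k}.
\end{equation}
There is a universal $c_0\in(0,1]$ such that $\|u_0\|_{L^2_{uloc}}\leq M$ implies
\begin{equation}\label{e.apriori}
\sup_xe_u(x,1,t)\leq CM^2\qquad\mbox{for }t\leq c_0\min(1,M^{-4}),\ t<T;
\end{equation}
see \cite{LR}, \cite[Section 2]{JS13} and \cite[Section 2]{KMT2}. We also use the interpolation inequalities
\begin{equation}\label{e.interp}
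\|f\|_{L^3(B_r(x)\times(0,t))}^3\leq Ct^{\frac14}e_f(x,r,t)^{\frac32},\qquad\|f\|_{L^{10/3}(B_r(x)\times(0,t))}^2\leq Ce_f(x,r,t)
\end{equation}
for $t\leq r^2$, and
\begin{equation}\label{e.GN}
\|f\|_{L^\infty(B_r)}\leq C\|f\|_{L^2(B_r)}^{\frac25}\|\nabla f\|_{L^\infty(B_r)}^{\frac35}+Cr^{-\frac32}\|f\|_{L^2(B_r)}.
\end{equation}

The next lemma is the $\ep$-regularity theorem of Caffarelli, Kohn and Nirenberg \cite{CKN}, in the form stated in \cite[Section 2]{JS13}, with the pressure estimated by \eqref{e.pressure} in $B_{2r}(x)$.

\begin{lemma}\label{lem.ckn}
For a local energy solution $u$, a point $z=(x,t)$ and $r^2<t$, put
\[
\Phi(u;z,r)=\frac1{r^2}\int_{t-r^2}^t\bigg[\int_{B_{2r}(x)}|u|^3\,dy+r^{\frac92}\Big(\int_{|y-x|>2r}\frac{|u|^2}{|y-x|^4}\,dy\Big)^{\frac32}\bigg]ds.
\]
There is a universal $\ep_0>0$ such that $\Phi(u;z,r)\leq\ep_0$ implies $|\nabla^ku|\leq C_kr^{-1-k}$ in $Q_{r/2}(z)$ for all $k\geq0$.
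\end{lemma}

If $z$ is not singular, then $\Phi(u;z,r)=O(r^3)$. Since $\Phi$ is continuous in $t$, it follows that $u$ is bounded in a full neighborhood of $z$.

\begin{proposition}\label{prop.mild}
Let $a_0\in L^3(\R^3)$ be divergence-free.
\begin{itemize}
\item[(a)] {\rm\cite{Kato,Giga,JS13}} We have $\|e^{t\Delta}a_0\|_{L^5(\R^3\times(0,\infty))}\leq C\|a_0\|_{L^3}$. There is a unique maximal mild solution $a\in C([0,T_{max});L^3)$. It is smooth for $t>0$, it is a local energy solution, and it satisfies \eqref{e.K} with a finite $K$ for every $T<T_{max}$. For small data, \eqref{e.K} holds with $T=\infty$. For any $a_0$, a local energy solution exists on $(0,\infty)$.
\item[(b)] {\rm\cite[Section 4]{KNSS}} If $\sqrt t\,\|a(t)\|_{L^\infty}\leq K$ on $(0,T)$, then $\|\nabla^ka(t)\|_{L^\infty}\leq C(K,k)t^{-(k+1)/2}$ there.
\item[(c)] {\rm\cite{GKP,JS13}} If $T_{max}<\infty$, then $a$ has a singular point at time $T_{max}$. If $\rho<\infty$, some datum of norm exactly $\rho$ has $T_{max}<\infty$.
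\end{itemize}
\end{proposition}

Finally we recall two iteration lemmas. The first is \cite[Chapter V, Lemma 3.1]{Gia}. The second is De Giorgi's, and follows by induction.

\begin{lemma}\label{lem.iter}
{\rm(a)} Let $Y\geq0$ be bounded on $[r,R]$. If $Y(r')\leq\frac12Y(R')+B(R'-r')^{-8}$ whenever $r\leq r'<R'\leq R$, then $Y(r)\leq CB(R-r)^{-8}$.

\noindent{\rm(b)} If $Z_k\geq0$, $Z_{k+1}\leq B2^{8k}Z_k^{3/2}$ and $Z_0\leq2^{-32}B^{-2}$, then $Z_k\leq2^{-16k}Z_0$.
\end{lemma}

\section{The case of Lorentz and Morrey data}\label{app.b}

\subsection{Proof of Theorem \ref{theo.X}}

Suppose that the conclusion fails in one of the two cases. Take $c=1/n$, $C=n$ and, in case (ii), $\ep=1/n$. We obtain solutions $u^n$ and points $(x_n,r_n^2)$ with $x_n\in B_1$, $r_nM_n^2\to0$ and $m_{u^n}(x_n,r_n^2)>n$. By Corollary \ref{cor.zoom}, along a subsequence $r_nu_0^n(x_n+r_n\,\cdot)\rightharpoonup v_0$, where $v_0\in\Mo$ is the datum of a local energy solution $v$ with a singular point.

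In case (i), choose extensions of $u_0^n|_{B_2}$ with norm at most $N+1/n$ in $X$. Their rescalings have the same norms and converge to $v_0$ in distributions. Hence $\|v_0\|_X\leq N<\rho_X$, a contradiction.

In case (ii), apply \eqref{e.2d} in $B_{Rr_n}(x_n)$ and let $n\to\infty$. For each $R$ we find a unit vector $\xi_R$ with $\partial_{\xi_R}v_0=0$ in $B_R$. Taking a limit point of $\xi_R$ as $R\to\infty$ and rotating, we may assume that $v_0$ is independent of $x_3$. Since $v_0\in\Mo$, it then belongs to $L^2(\R^2)$.

Let $a$ be the solution independent of $x_3$ with this datum. Its first two components solve the two-dimensional Navier-Stokes equations, and the third is transported and diffused by them. So $a$ is global and smooth for $t>0$, and it is bounded away from $t=0$. It is a local energy solution on $\R^3$, because the two-dimensional kernels are the integrals in $x_3$ of the three-dimensional ones.

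Moreover $a\in L^2(0,T;L^\infty)$ for every finite $T$. Indeed, since $L^2(\R^2)\subset\dot B^{-1}_{\infty,2}$, the heat flow maps $L^2(\R^2)$ into $E=L^2_tL^\infty_x\cap L^2_t\dot H^1_x$. Also $\|b\cdot\nabla b'\|_{L^1_tL^2_x}\leq\|b\|_E\|b'\|_E$. The contraction principle and two-dimensional uniqueness therefore place $a$ in $E$ on a short time interval.

Corollary \ref{cor.unique} now gives $v=a$, a contradiction. The use of a two-dimensional limit to exclude a singularity follows Giga and Miura \cite{GM}. For global results on large, almost two-dimensional data, see \cite{CG}.

It remains to treat $N=\rho_X<\infty$. Take local energy solutions $v^n$, singular at $(0,1)$, with $\|v_0^n\|_X\to\rho_X$. The data are bounded in $\Mo$. So \eqref{e.apriori} at the scale $\ell$ and a covering give \eqref{e.morrey} for all $x$ and $\ell$, with uniform constants. By Proposition \ref{prop.compact}, there is a local energy solution $v$ with $\|v_0\|_X\leq\rho_X$ and a singular point, which we may take to be $(0,1)$. The solutions $nv(nx,n^2t)$ satisfy the hypotheses with $M=1+\|v_0\|_{\Mo}$ and $N=\rho_X$, and they are singular at $(0,n^{-2})$. \qed

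\subsection{Proof of Corollary \ref{cor.conc}}

We use the rescaling of \cite[Section 4]{BP}. Let $S^*=cM^{-4}\leq1$ be the time in Theorem \ref{theo.X}(i), and put $r=\sqrt{2(T^*-t)/S^*}$. For $t$ close to $T^*$ we have $r<r_0$, so that $\|ru(r\,\cdot,t)\|_{L^2_{uloc}}\leq M$.

Take a suitable Leray-Hopf solution with datum $ru(r\,\cdot,t)$. By weak-strong uniqueness it coincides with $ru(ry,t+r^2s)$ for $s<S^*/2$. It is therefore singular at $(0,S^*/2)$. By Theorem \ref{theo.X}(i), $\|u(t)\|_{X(B_{2r})}>N$. \qed

\end{document}
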